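\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Zd}{{\mathbb Z^d}}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\PT}{\mathbb P_{\mathbb T}}
\newcommand{\PZ}{\mathbb P_{\mathbb Z}}
\newcommand{\Cl}{\mathcal C}
\newcommand{\Cmax}{\mathcal C_{\max}}
\newcommand{\Ci}{\mathcal C_{(i)}}
\newcommand{\conn}{\leftrightarrow}
\newcommand{\lift}{\rightsquigarrow}
\newcommand{\br}[1]{\langle #1\rangle}

\title{\bf Random graph asymptotics on high-dimensional tori:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
{\small {\bf Abstract:}
Heydenreich and van der Hofstad proved that, at the critical point of $\Zd$, the
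largest percolation cluster on a high-dimensional torus with $V$ vertices has
size of order $V^{2/3}$. We give a short proof of their theorem, with the same
error bounds. It uses the BK inequality and two classical estimates for critical
percolation on $\Zd$, one for the two-point function and one for the cluster
size. The argument stays at the critical point. It needs no lace expansion or
triangle condition on the torus, and no near-critical, one-arm or half-space
estimate on $\Zd$. The main step is an exploration inequality showing that the
expected cluster size on the torus is at least of order $V^{1/3}$.}
\end{quote}

\section{Introduction}

\subsection{The model}

In bond percolation with parameter $p$, the edges of a graph are independently
\emph{occupied} with probability $p$ and \emph{vacant} otherwise. We write
$x\conn y$ if an occupied path joins $x$ to $y$. The \emph{cluster} of $x$ is
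$\Cl(x)=\{y\colon x\conn y\}$, and we abbreviate $\Cl=\Cl(0)$.

\paragraph{Bond percolation on $\Zd$.}
Let $\|\cdot\|$ be the supremum norm, $\br{x}=\|x\|+1$, and
$\Lambda_t=\{x\in\Zd\colon\|x\|\le t\}$. The \emph{nearest-neighbor model} has an
edge between any two points at Euclidean distance one, and for it we set $L=1$.
The \emph{spread-out model} has an edge between $x$ and $y$ when
$0<\|x-y\|\le L$. In both cases $\Omega$ is the degree. We denote the percolation
measure by $\Prob_{\Z,p}$, the critical value by $p_c=p_c(\Zd)$, and the critical
two-point function by
\[
  \tau(x)=\Prob_{\Z,p_c}(0\conn x).
\]

\paragraph{Bond percolation on the torus.}
The torus $\T=\T_{r,d}$ is the quotient of either graph modulo $r\Zd$. It has
$V=r^d$ vertices, and $\pi\colon\Zd\to\T$ is the projection. For $r\ge2L+1$, the
map $\pi$ sends the neighbors of $x$ bijectively to those of $\pi(x)$. Hence a
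tree in $\T$ has a unique lift to $\Zd$ once a lift of one vertex is chosen. The
percolation measure on $\T$ is $\Prob_{\T,p}$, and
\[
  \chi_\T(p)=\E_{\T,p}|\Cl|,\qquad |\Cmax|=\max_{x\in\T}|\Cl(x)|.
\]
Throughout, $c$ and $C$ are positive constants that depend only on $d$ and $L$
and may change from line to line.

\paragraph{Mean-field behavior in high dimensions.}
We say that the model is \emph{high-dimensional} if $d>6$ and
\begin{align}
  c\br{x}^{2-d}\le\tau(x)&\le C\br{x}^{2-d}&&(x\in\Zd),\label{eq:twopoint}\\
  \Prob_{\Z,p_c}(|\Cl|\ge k)&\le Ck^{-1/2}&&(k\ge1).\label{eq:tail}
\end{align}
Both estimates are known for the nearest-neighbor model with $d$ sufficiently
large, and for the spread-out model with $d>6$ and $L$ sufficiently large. The
first is due to Hara \cite{Hara08} and to Hara, van der Hofstad and Slade
\cite{HHS03}; Fitzner and van der Hofstad \cite{FH17} showed that $d\ge11$
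suffices in the nearest-neighbor case. The second was derived by Barsky and
Aizenman \cite{BA91} from the triangle condition on $\Zd$, which was verified by
Hara and Slade \cite{HS90} and also follows from \eqref{eq:twopoint}.

\subsection{Random graph asymptotics on high-dimensional tori}

Aizenman \cite{Aiz97} conjectured that the largest critical cluster on a
high-dimensional torus has size of order $V^{2/3}$, as on the critical
Erd\H{o}s--R\'enyi random graph. Heydenreich and van der Hofstad proved this up
to a logarithm in \cite{HH07}, and in the following sharp form in
\cite[Theorem 1.1]{HH11}.

\begin{theorem}[The largest cluster]\label{thm:main}
Suppose that the model is high-dimensional. In particular, it may be the
nearest-neighbor model with $d$ sufficiently large, or the spread-out model with
$d>6$ and $L$ sufficiently large. There are constants $b,c_1,c_2>0$ such that,
for every $r\ge1$ and every $\omega\ge1$,
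\begin{align}
  \Prob_{\T,p_c}\big(\omega^{-1}V^{2/3}\le|\Cmax|\le\omega V^{2/3}\big)
     &\ge1-\frac b\omega,\label{eq:main1}\\
  \Prob_{\T,p_c}\big(|\Cmax|>\omega V^{2/3}\big)
     &\le\frac{c_1}{\omega^{3/2}}\,{\rm e}^{-c_2\omega}.\label{eq:main2}
\end{align}
\end{theorem}

The purpose of this paper is to prove Theorem \ref{thm:main} directly. The proof
occupies Section \ref{sec:main}. The only percolation results that it quotes are
\eqref{eq:twopoint}, \eqref{eq:tail} and the BK inequality \cite{BK85}. The latter
states that $\Prob(A\circ B)\le\Prob(A)\Prob(B)$ for increasing events $A$ and $B$
on a finite graph, where $A\circ B$ is the event that they occur on disjoint sets
of edges.

A few more lines, given in Section \ref{sec:ordered}, recover the bounds of
\cite[Theorem 1.2]{HH11} on the other large clusters. Let $|\Ci|$ be the size of
the $i$th largest cluster, or zero if there are fewer than $i$ clusters.

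\begin{theorem}[The ordered cluster sizes]\label{thm:ordered}
Suppose that the model is high-dimensional. For each $i\ge1$ there is a constant
$b_i$ such that, for every $r\ge1$ and every $1\le\omega\le V^{2/3}$,
\[
  \Prob_{\T,p_c}\big(\omega^{-1}V^{2/3}\le|\Ci|\le\omega V^{2/3}\big)
  \ge1-\frac{b_i}\omega.
\]
\end{theorem}

For $i\ge2$ some upper limit on $\omega$ is necessary, since a fixed torus forms a
single cluster with positive probability.

\subsection{Discussion}

\paragraph{Earlier proofs.}
The proof in \cite{HH11} compares the expected cluster sizes on $\T$ and $\Zd$ at
distance of order $V^{-1/3}$ below $p_c$. Besides \eqref{eq:twopoint}, this
requires the near-critical behavior of the susceptibility and the mean-square
displacement \cite{AN84,HS90}, and of the correlation length \cite{Hara90}. The
comparison places $p_c$ in the scaling window of Borgs, Chayes, van der Hofstad,
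Slade and Spencer \cite{BCHSS1,BCHSS2}. Their theory, which rests on a lace
expansion on the torus, then gives \eqref{eq:main1}.

Hutchcroft, Michta and Slade \cite{HMS23} dispensed with the lace expansion on the
torus. Their main tool is the near-critical bound
\[
  \Prob_{\Z,p}(0\conn x)\le C\br{x}^{2-d}\exp\{-c(p_c-p)^{1/2}\|x\|\},
\]
which they deduce from the one-arm estimate of \cite{KN11} and the half-space
estimates of \cite{CH20}. Panis and Schapira \cite{PS26} recently found a shorter
derivation of this bound from \eqref{eq:twopoint}, by reversing the Simon--Lieb
inequality with the help of an analysis of regular points. For spread-out models
see also \cite{DP24}.

These routes all pass through sharp spatial estimates for $p<p_c$, and the present
proof does not. In return it gives less: it does not yield the plateau of the
two-point function found in \cite{HMS23}, or the scaling limit obtained by
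Blanc-Renaudie and Nachmias \cite{BN25}.

\paragraph{The idea of the proof.}
Let $R=V^{1/6}$. By \eqref{eq:twopoint}, the critical cluster on $\Zd$ has on
average about $R^2=V^{1/3}$ points in $\Lambda_R$. We explore this cluster, but
refuse to visit two points with the same projection, or to leave a somewhat larger
box. The explored set can be viewed as part of a cluster on the torus. Each point
that we miss lies behind a refused edge, and we show that the expected number of
missed points in $\Lambda_R$ is at most $C\chi_\T(p_c)+o(R^2)$. This forces
$\chi_\T(p_c)\ge cR^2$. Cutting trees into pieces then turns this bound and
\eqref{eq:tail} into Theorem \ref{thm:main}.

Several ingredients are borrowed, although we prove them here. The exploration is
a variant of the couplings in \cite{BS96} and \cite[Proposition 2.1]{HH07}, and the
description of a collision by three disjoint paths comes from the latter.
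Inequality \eqref{eq:renewal} is a form of the Hammersley--Simon--Lieb inequality
(see \cite{Ham57,DT16}) for a random set. Lemma \ref{lem:dom} is an instance of
McDiarmid's clutter percolation argument \cite{McD81}. Lemma \ref{lem:split}, and
its use at the median of $|\Cmax|$, are a bounded-degree version of Hutchcroft's
universal tightness theorem \cite[Theorem 2.2]{Hut21}.

What appears to be new is the way in which the refused edges are counted. We grow
the box in stages, and we bound one of the three paths at a collision on the torus
and the other two on $\Zd$. The main error terms are then multiples of
$\chi_\T(p_c)$ itself, and all sums converge at $p_c$.

\paragraph{The critical probability for percolation on the torus.}
In \cite{BCHSS1}, a critical value $p_c(\T)$ is defined by
$\chi_\T(p_c(\T))=\lambda V^{1/3}$, with $\lambda$ a small constant. Theorem
\ref{thm:chi} below shows that $p_c(\T)\le p_c$ when $\lambda$ is small. Lemma
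\ref{lem:dom} and the bound $\E_{\Z,p}|\Cl|\le C/(p_c-p)$ of \cite{AN84,HS90} give
$\chi_\T(p)\le C/(p_c-p)$ for $p<p_c$. Hence
\[
  0\le p_c-p_c(\T)\le C\lambda^{-1}V^{-1/3},
\]
which is \cite[Theorem 2.1]{HH11}. Consequently \cite[Theorem 1.3]{BCHSS1} applies
at $p_c$, and one recovers the remark in \cite{HH11} that the constant $b_6$ of
that theorem can serve as $b$. We make no use of this.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We omit the subscript $p$ when $p=p_c$, and we write $\chi=\chi_\T(p_c)$. The heart
of the proof is the following bound.

\begin{theorem}[The expected cluster size on the torus]\label{thm:chi}
If the model is high-dimensional, then $\chi\ge cV^{1/3}$ for all $r\ge1$.
\end{theorem}

Since $1\le|\Cl|\le|\Cmax|\le V$, any bounded range of $r$ can be absorbed into the
constants of Theorems \ref{thm:main} and \ref{thm:chi}. We therefore assume that
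$r$ is large. We first prove two elementary lemmas, then deduce Theorem
\ref{thm:main} from Theorem \ref{thm:chi}, and finally prove Theorem \ref{thm:chi}.

For $x,y\in\Zd$, let $\{x\lift y\}$ be the event that some path from $x$ to $y$ in
$\Zd$ is mapped injectively by $\pi$ onto an occupied path in $\T$. This is an
increasing event for percolation \emph{on the torus}, and it implies
$\pi(x)\conn\pi(y)$.

\begin{lemma}[Comparison with $\Zd$]\label{lem:dom}
For all $p\in[0,1]$, $x,y\in\Zd$ and $k\ge1$,
\[
  \Prob_{\T,p}(x\lift y)\le\Prob_{\Z,p}(x\conn y),\qquad
  \Prob_{\T,p}(|\Cl|\ge k)\le\Prob_{\Z,p}(|\Cl|\ge k).
\]
\end{lemma}

\begin{proof}
Let $\mathcal F$ be a family of finite subgraphs of $\Zd$, on each of which $\pi$
is injective. Let $A$ be the event that some member of $\mathcal F$ has all its
edges occupied. Start from the periodic configuration, in which each edge of $\Zd$
has the state of its image in $\T$. For one edge $e$ of $\T$ at a time, replace the
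common state of the edges in $\pi^{-1}(e)$ by independent states.

No member of $\mathcal F$ contains two edges of $\pi^{-1}(e)$. So, given the states
outside $\pi^{-1}(e)$, either $A$ is already decided, or it is the event that some
edge in a certain nonempty set $J\subseteq\pi^{-1}(e)$ is occupied. In the second
case the replacement changes its conditional probability from $p$ to
$1-(1-p)^{|J|}\ge p$. Thus no step decreases the probability of $A$, and after the
last step this probability is $\Prob_{\Z,p}(A)$.

For the first claim, let $\mathcal F$ consist of the paths from $x$ to $y$ on which
$\pi$ is injective. For the second, let it consist of the lifts through $0$ of the
$k$-vertex trees in $\T$ that contain $0$.
\end{proof}

\begin{lemma}[Splitting a cluster]\label{lem:split}
Let $q(k)=\PT(|\Cmax|\ge k)$. For all positive integers $j,k,n$,
\[
  \PT(|\Cl|\ge n+\Omega k)\le q(k)\,\PT(|\Cl|\ge n),\qquad q(j\Omega k)\le q(k)^j.
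\]
\end{lemma}

\begin{proof}
Consider an occupied rooted tree with at least $n+\Omega k$ vertices. Among the
vertices with at least $k$ descendants, counting the vertex itself, choose one
furthest from the root. Each of its children has fewer than $k$ descendants, so it
has at most $\Omega k$. Removing these descendants splits the tree into two
disjoint trees, one with at least $k$ vertices, and one that contains the root and
has at least $n$ vertices.

Taking $0$ as the root, the BK inequality gives the first claim. Allowing any root,
it gives $q(n+\Omega k)\le q(k)q(n)$. The second claim follows by induction on $j$,
starting from $q(\Omega k)\le q(k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, given Theorem \ref{thm:chi}]
Let $m$ be the largest integer with $q(m)>1/2$, so that $m\ge1$ and
$q(2m)\le1/2$. By Lemma \ref{lem:dom} and \eqref{eq:tail},
\begin{equation}\label{eq:torustail}
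  \PT(|\Cl|\ge k)\le Ck^{-1/2}.
\end{equation}
If $|\Cmax|\ge m$, then at least $m$ vertices lie in clusters of size at least $m$.
Markov's inequality therefore gives $1/2<q(m)\le CVm^{-3/2}$. In the other
direction, Lemma \ref{lem:split} with $k=2m$ gives
\[
  \chi=\sum_{n=1}^{2\Omega m}\PT(|\Cl|\ge n)+\sum_{n\ge1}\PT(|\Cl|\ge n+2\Omega m)
  \le C\sqrt m+\frac\chi2.
\]
Together with Theorem \ref{thm:chi}, these two bounds show that
\begin{equation}\label{eq:median}
  cV^{2/3}\le m\le CV^{2/3},\qquad \chi\le CV^{1/3}.
\end{equation}

For the upper tail, Lemma \ref{lem:split} gives $q(2j\Omega m)\le2^{-j}$ for all
$j\ge1$. By \eqref{eq:median},
\begin{equation}\label{eq:upper}
  \PT(|\Cmax|>\omega V^{2/3})\le2{\rm e}^{-c\omega}\qquad(\omega>0).
\end{equation}
This proves \eqref{eq:main2}, because $\omega^{3/2}{\rm e}^{-c\omega/2}$ is bounded.

For the lower tail, let $k\ge1$ be an integer and $j=\lfloor m/(\Omega k)\rfloor$.
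If $j\ge1$, then $q(k)^j\ge q(j\Omega k)\ge q(m)>1/2$, and so
\[
  \PT(|\Cmax|<k)\le1-2^{-1/j}\le\frac1j\le\frac{2\Omega k}m.
\]
The final bound is trivial if $j=0$. For $\omega\le V^{2/3}$ we take
$k=\lceil\omega^{-1}V^{2/3}\rceil\le2\omega^{-1}V^{2/3}$, and \eqref{eq:median}
gives $\PT(|\Cmax|<\omega^{-1}V^{2/3})\le C/\omega$. For larger $\omega$ this
probability is zero. With \eqref{eq:upper}, this proves \eqref{eq:main1}.
\end{proof}

It remains to prove Theorem \ref{thm:chi}. We use the three lengths
\[
  R=V^{1/6},\qquad N=\lceil R^{7/6}\rceil,\qquad s=R^{4/(d-2)}.
\]
Since $d\ge7$, we have $s\le R^{4/5}$ and $s\le r^{14/15}$. For large $r$ it follows
that $s\le r/2$ and $r\le R\le N/2$. Define
\[
  f(y)=\sum_{x\in\Lambda_R}\tau(x-y),\qquad g(y)=\sum_{z\in\Zd}\tau(z)f(z+y).
\]

\begin{lemma}[Lattice sums]\label{lem:sums}
We have $f(0)\ge cR^2$, and $g(y)\le CR^4$ for all $y$. Moreover,
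\begin{equation}\label{eq:decay}
  f(y)\le CR^d\|y\|^{2-d},\qquad g(y)\le CR^d\|y\|^{4-d}\qquad(\|y\|\ge2R).
\end{equation}
For every residue class $A$ modulo $r\Zd$ and every $t\ge r/2$,
\begin{equation}\label{eq:coset}
  \sum_{y\in A\colon r/2\le\|y\|\le t}\|y\|^{2-d}\le\frac{Ct^2}V,\qquad
  \sum_{y\in A\colon\|y\|>t}\|y\|^{6-2d}\le\frac{Ct^{6-d}}V.
\end{equation}
\end{lemma}

\begin{proof}
The bounds on $f$ are immediate from \eqref{eq:twopoint}. We also have
$(\tau*\tau)(x)\le C\br{x}^{4-d}$: by symmetry it suffices to sum
$\tau(z)\tau(x-z)$ over those $z$ with $\|z\|\le\|x-z\|$, and for these
$\tau(x-z)\le C\max\{\br{x},\br{z}\}^{2-d}$. The bounds on $g$ follow, since
$g(y)=\sum_{x\in\Lambda_R}(\tau*\tau)(x-y)$. Finally,
$|A\cap\Lambda_t|\le(2t/r+1)^d\le Ct^d/V$ for $t\ge r/2$. Summing over dyadic
shells gives \eqref{eq:coset}, where the second sum converges because $d>6$.
\end{proof}

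\begin{proof}[Proof of Theorem \ref{thm:chi}]
We grow a set $S\subset\Zd$, starting from $S=\{0\}$, by testing whether edges are
occupied. An oriented edge $(u,v)$ is \emph{eligible} if it has not been tested,
$u\in S$, and $\pi(v)\notin\pi(S)$. The exploration runs in stages
$n=1,\dots,2N$. In stage $n$, as long as there is an eligible edge $(u,v)$ with
$v\in\Lambda_n$, we test the first one in some fixed order, and add $v$ to $S$ if
the edge is occupied. Let $S_n\subseteq\Lambda_n$ be the set at the end of stage
$n$. At all times $\pi$ is injective on $S$, and the occupied tested edges form a
tree with vertex set $S$.

No two tested edges have the same image in $\T$. Indeed, suppose that $(u',v')$ is
tested after $(u,v)$ and projects to the same unoriented edge. Eligibility rules
out $\pi(v')=\pi(u)$, so $\pi(u')=\pi(u)$ and $\pi(v')=\pi(v)$. Then $u'=u$ by
injectivity, and hence $v'=v$, a contradiction.

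We may therefore answer each test either by the state of the edge under $\PZ$, or
by the state of its image under $\PT$. In both versions the answers are independent
and have the same law, so the exploration has the same law. We write $\Prob$ and
$\E$ for this law and its expectation. In the torus version $\pi(S_n)\subseteq\Cl$,
whence
\begin{equation}\label{eq:size}
  \E|S_n|\le\chi.
\end{equation}

\medskip\noindent{\bf The basic inequality.}
Let $B_n$ be the set of edges $(u,v)$ with $u\in S_n$ and $v\notin S_n$ that are
untested at the end of stage $n$. Use the $\Zd$ version, and suppose that
$0\conn x$ but $x\notin S_n$. An occupied path from $0$ to $x$ leaves $S_n$ for the
last time along an edge $(u,v)$. This edge belongs to $B_n$, since testing it would
have added $v$ to $S$. The rest of the path joins $v$ to $x$ and avoids $S_n$.
Edges with no endpoint in $S_n$ are untested. Given the exploration up to the end
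of stage $n$, such a connection from $v$ to $x$ thus has probability at most
$\tau(x-v)$. Consequently,
\[
  \tau(x)\le\Prob(x\in S_n)+\E\sum_{(u,v)\in B_n}\tau(x-v).
\]
Summing over $x\in\Lambda_R$, and using \eqref{eq:size} and Lemma \ref{lem:sums},
we obtain
\begin{equation}\label{eq:renewal}
  cR^2\le f(0)\le\chi+\E\sum_{(u,v)\in B_n}f(v).
\end{equation}
Call $(u,v)\in B_n$ an \emph{exit} if $\|v\|>n$, and a \emph{collision} otherwise.
For a collision we have $\pi(v)\in\pi(S_n)$, as stage $n$ would otherwise not have
ended.

\medskip\noindent{\bf Exits.}
If $(u,v)$ is an exit at stage $n$, then $u\in S_{2N}$ and $\|u\|\le n<\|u\|+L$. The
total number of exits over all stages is thus at most $L\Omega|S_{2N}|$. By
\eqref{eq:size}, there is a deterministic $n\in(N,2N]$ at which the expected number
of exits is at most $L\Omega\chi/N$. Fix this $n$. By \eqref{eq:decay}, the exits
contribute to \eqref{eq:renewal} at most
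\begin{equation}\label{eq:exits}
  C\,\frac\chi N\,R^dN^{2-d}\le C\chi R^{\,d-7(d-1)/6}\le C\chi,
\end{equation}
because $d\ge7$.

\medskip\noindent{\bf Collisions.}
Now use the torus version. If $(u,v)$ is a collision, there is a vertex
$v'\in S_n$ with $v'\ne v$ and $\pi(v')=\pi(v)$. Let $z$ be the last common vertex
of the paths from $0$ to $u$ and from $0$ to $v'$ in the explored tree. As $\pi$ is
injective on this tree, the event
\[
  \{0\lift z\}\circ\{z\lift u\}\circ\{z\lift v'\}
\]
occurs, and $v'-z\in\Lambda_{4N}$. For $y\in\Zd$, put
\[
  h(y)=\PT\big(0\lift w\text{ for some }w\in\Lambda_{4N}\setminus\{y\}
       \text{ with }\pi(w)=\pi(y)\big).
\]
The BK inequality on $\T$, translation invariance and Lemma \ref{lem:dom} give
\[
  \Prob\big((u,v)\text{ is a collision}\big)
  \le\sum_{z\in\Zd}\tau(z)\,\tau(u-z)\,h(v-z).
\]
Multiply by $f(v)$, sum over $(u,v)$, and substitute $y=v-z$. The sum of
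$\tau(u-z)$ over the neighbors $u$ of $v$ is at most $C\br{y}^{2-d}$. So the
collisions contribute to \eqref{eq:renewal} at most a constant times
\begin{equation}\label{eq:coll}
  \sum_{y\in\Zd}\br{y}^{2-d}\,g(y)\,h(y).
\end{equation}
We split this sum at $\|y\|=s$.

If $\|y\|\le s$, then every $w$ in the definition of $h(y)$ satisfies
$\|w\|\ge r-s\ge r/2$. A union bound, Lemma \ref{lem:dom}, \eqref{eq:twopoint} and
\eqref{eq:coset} give $h(y)\le CN^2/V$. These terms of \eqref{eq:coll} therefore sum
to at most
\begin{equation}\label{eq:near}
  Cs^2R^4\,\frac{N^2}V\le CR^{\,8/5+4+7/3-6}=CR^{29/15}.
\end{equation}

If $\|y\|>s$, we use instead that $h(y)\le\PT(0\conn\pi(y))$. A residue class $A$
contains at most one point with $\|y\|<r/2$. Treating this point, the range
$r/2\le\|y\|\le2R$ and the range $\|y\|>2R$ in turn, Lemma \ref{lem:sums} gives
\[
  \sum_{y\in A\colon\|y\|>s}\br{y}^{2-d}g(y)
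  \le C\Big(s^{2-d}R^4+\frac{R^2}V\,R^4+R^d\,\frac{R^{6-d}}V\Big)=3C,
\]
since $s^{d-2}=R^4$ and $V=R^6$. These terms of \eqref{eq:coll} therefore sum to at
most
\begin{equation}\label{eq:far}
  C\sum_{x\in\T}\PT(0\conn x)=C\chi.
\end{equation}

Inserting \eqref{eq:exits}, \eqref{eq:near} and \eqref{eq:far} into
\eqref{eq:renewal}, we arrive at
\[
  cR^2\le C\chi+CR^{29/15}.
\]
As $29/15<2$, this gives $\chi\ge cR^2=cV^{1/3}$ for large $r$. The proofs of
Theorems \ref{thm:chi} and \ref{thm:main} are complete.
\end{proof}

\section{Proof of Theorem \ref{thm:ordered}}\label{sec:ordered}

We follow the second moment argument of \cite[Section 3]{HH11}, and derive here the
two estimates that it takes from \cite{BCHSS1}. The upper bound on $|\Ci|$ is
contained in Theorem \ref{thm:main}. For the lower bound we may assume that
$\omega$, and hence $r$, is large. Put
$k=\lceil\omega^{-1}V^{2/3}\rceil\le2\omega^{-1}V^{2/3}$ and
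$Z=\#\{x\in\T\colon|\Cl(x)|\ge k\}$.

By \eqref{eq:torustail} and monotonicity in $p$, there is a constant $K\ge1$ such
that $\E_{\T,p}\min\{|\Cl|,k\}\le K\sqrt k/2$ for all $p\le p_c$. For large
$\omega$, Theorem \ref{thm:chi} gives $K\sqrt k\le\chi$. By continuity we can choose
$p\le p_c$ with $\chi_\T(p)=K\sqrt k$, and then
$\E_{\T,p}\big[|\Cl|\mathbf 1_{\{|\Cl|\ge k\}}\big]\ge\chi_\T(p)/2$. The
Cauchy--Schwarz inequality and the tree-graph inequality
$\E_{\T,p}|\Cl|^2\le\chi_\T(p)^3$ of \cite{AN84} yield
\[
  \E_\T Z\ge V\,\Prob_{\T,p}(|\Cl|\ge k)\ge\frac V{4\chi_\T(p)}
  \ge c\sqrt\omega\,V^{2/3}.
\]
Next, by the BK inequality,
\[
  \PT\big(|\Cl(x)|\ge k,\,|\Cl(y)|\ge k\big)\le\PT(x\conn y)+\PT(|\Cl|\ge k)^2.
\]
Hence $\operatorname{Var}Z\le V\chi\le CV^{4/3}$ by \eqref{eq:median}, and
Chebyshev's inequality gives $\PT(Z\le\E_\T Z/2)\le C/\omega$. Finally, $|\Ci|<k$
implies $Z\le i|\Cmax|$. By \eqref{eq:upper},
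\[
  \PT\big(|\Ci|<\omega^{-1}V^{2/3}\big)
  \le\frac C\omega+\PT\Big(|\Cmax|>\frac{\E_\T Z}{2i}\Big)
  \le\frac C\omega+2{\rm e}^{-c\sqrt\omega/i}.
\]
The right side is at most a constant depending on $i$, divided by $\omega$. \qed

\end{document}
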